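# The Collision Term of Haldane Exclusion Statistics from Quantum Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Starting from a quantum master equation with two-body interactions, we derive a Boltzmann-Nordheim equation for particles with Haldane exclusion statistics. It is a closed equation for the density matrix of a level, valid for all times and every exclusion parameter $\alpha>0$. The equation that Bhaduri, Bhalerao and Murthy inferred from equilibrium is proved to be its limit under strong elastic scattering. Without such scattering their final-state factor fails, for every choice of level space, unless $\alpha=1$. We find the exact correction to their transport coefficients and relaxation times. For Haldane's own Hilbert spaces, a sharp lower bound on this correction depends on the denominator of $\alpha$.

## 1. INTRODUCTION

In the statistics of Haldane,$^{(1)}$ each particle added to a level removes $\alpha$ of its one-particle states. The equilibrium distribution was found by Wu.$^{(2)}$ Bhaduri, Bhalerao and Murthy$^{(3)}$ (BBM) extended the transport equation of Nordheim$^{(4)}$ to such particles, in the form

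$$Df=\int dw\,\big[f'f_1'F(f)F(f_1)-ff_1F(f')F(f_1')\big],\tag{1}$$

$$F(f)=(1-\alpha f)^\alpha\,[1+(1-\alpha)f]^{1-\alpha}.\tag{2}$$

Here $D=\partial_t+v\cdot\partial_x+\mathcal F\cdot\partial_p$ and $dw=\frac12w(pp_1\to p'p_1')\,dp_1dp'dp_1'$. They assumed that the final-state factor is a function of $f$, and fixed it by requiring Wu's distribution to be stationary.

The same factor appears in the postulated rates of Kaniadakis, Lavagno and Quarati,$^{(5)}$ and in the stochastic rates that Nemnes and Anghel$^{(6)}$ obtained by counting configurations. Arkeryd and Nouri$^{(7)-(9)}$ studied the Cauchy problem for (1), and pointed out that the equation had not been validated from quantum theory.$^{(8)}$ Classical jump processes have been used to derive the fermionic equation.$^{(10)}$ For a classical exclusion rule, Carlen and Wennberg$^{(11)}$ found that the density alone does not determine the blocking factor.

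Here we drop the assumption of BBM and calculate the factor. We start from a many-body master equation with golden-rule rates, and assume neither molecular chaos nor local equilibrium at positive times. This gives a more general kinetic equation, from which we can decide both when (1) holds and how it must be corrected.

Section 2 describes the Hilbert space of a level and a sum rule for its final-state factor. The kinetic equation is derived in section 3. In section 4 we recover (1) as a limit and show that it cannot hold in general. Section 5 treats transport coefficients and relaxation times.

## 2. FINAL-STATE FACTOR OF A LEVEL

Consider $G$ degenerate one-particle states, with ordinary Bose or Fermi annihilation operators $a_1,\dots,a_G$. A *level* is a subspace $\mathcal H=\bigoplus_{n=0}^{n_*}\mathcal H_n$ of their Fock space, where $\mathcal H_n\ne0$ consists of $n$-particle states and

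$$a_b\mathcal H_n\subset\mathcal H_{n-1}.\tag{3}$$

Thus exclusion may forbid adding a particle, but never forbids removing one. We speak of *Haldane levels* when $W_n=\dim\mathcal H_n$ satisfies

$$W_n=\binom{d_n+n-1}{n},\qquad |d_n-G+\alpha n|\le c_0,\qquad |n_*-G/\alpha|\le c_0,\tag{4}$$

with real $d_n\ge1$ and $c_0$ independent of $G$.

Such levels exist for every $\alpha>0$. Following Haldane's definition literally, take the states of $n$ bosons in the first $d_n$ modes, for as long as $d_n\geq1$:

$$\mathcal H_n=\mathrm{Sym}^n\,\mathbb C^{d_n},\qquad d_n=G-\lfloor\alpha(n-1)\rfloor.\tag{5}$$

The zero modes of the Laughlin Hamiltonian for filling $1/m$ on a sphere$^{(12)}$ are another example, with $\alpha=m$.

Let $A_b$ be the restriction of $a_b$ to $\mathcal H$. Its adjoint creates a particle and projects back onto $\mathcal H$. By (3),

$$\sum_bA_b^\dagger A_b=\hat n,\qquad 0\le K\equiv\sum_bA_bA_b^\dagger\le G+\hat n.$$

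Only the vacuum is annihilated by every $A_b$, so the $A_b^\dagger$ generate $\mathcal H$ from the vacuum. All density matrices and observables below commute with $\hat n$. In a state $\rho$, the golden-rule rates for removing and adding a particle are proportional to

$$f=G^{-1}\mathrm{Tr}\,\rho\hat n,\qquad \Phi=G^{-1}\mathrm{Tr}\,\rho K.\tag{6}$$

Cyclicity of the trace gives the sum rule

$$\mathrm{Tr}_{\mathcal H_n}K=(n+1)W_{n+1}.\tag{7}$$

Let $\sigma_f\propto z^{\hat n}$ be the Gibbs state with occupation $f$. In this state (7) gives exactly

$$\Phi=f/z\equiv F_G(f).\tag{8}$$

We next let $G\to\infty$. Put $u=1-\alpha f$. By Stirling's formula, $\ln W_n=Gs(n/G)+O(\ln G)$, where

$$s(f)=(u+f)\ln(u+f)-u\ln u-f\ln f,\qquad s'=\ln\frac Ff,\qquad s''=-\frac1{fu(u+f)},\tag{9}$$

and $s=0$ beyond $1/\alpha$. At fixed $z$, therefore, $n/G$ concentrates at the root of $z=f/F(f)$, which is Wu's distribution. Since $z$ is monotone in $f$, we have $F_G\to F$ uniformly on compact subsets of $(0,1/\alpha)$.

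Near $f=0$ we use (4) in the form

$$\frac{(n+1)W_{n+1}}{W_n}=(d_{n+1}+n)\prod_{j<n}\frac{d_{n+1}+j}{d_n+j}\ge G-c(n+1).$$

The bound follows from the product for $n\le G/2\alpha$, and is trivial for larger $n$. (The letter $c$ denotes constants that may change from line to line.) Together with $K\le G+\hat n$, it gives $|F_G-1|\le c(f+1/G)$. Hence, for every $\delta>0$,

$$F_G\to F\quad\text{uniformly on }[0,1/\alpha-\delta].\tag{10}$$

So (2) is the true factor in equilibrium. Out of equilibrium we must follow $\rho$ itself.

## 3. BOLTZMANN-NORDHEIM EQUATION FOR THE DENSITY MATRIX

The dimension of space is arbitrary, and the free motion preserves phase-space volume. The kernel $w$, which may contain delta functions, is symmetric under exchange of the incoming particles, exchange of the outgoing particles, and reversal. We assume a bounded collision frequency: $\int dw\le\nu$ for all $p$. The initial state $\rho_0(x,p)$ is measurable, with $\int f_0\,dx\,dp<\infty$.

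Take finitely many disjoint cells $B_i$ of equal volume $\Delta$, carried along by the free motion, and place $L$ levels in each. Let $w_{ijkl}(t)$ be the integral of $\Delta^{-1}dx\,dp\,dw$ over the collisions with $(x,p),(x,p_1),(x,p'),(x,p_1')$ in $B_i,B_j,B_k,B_l$, respectively. These numbers inherit the symmetries of $w$, and $\sum_{jkl}w_{ijkl}\le\nu$.

The many-body density matrix $R$ obeys

$$\dot R=\sum_J\lambda_J\mathcal D[J]R,\qquad \mathcal D[J]R=JRJ^\dagger-\tfrac12\{J^\dagger J,R\}.\tag{11}$$

There are two kinds of process, each summed over all modes and all ordered choices of distinct levels:

- *Binary collisions.* $J=A^\dagger A^\dagger AA$ takes particles from cells $i,j$ to cells $k,l$, with $\lambda_J=w_{ijkl}/[2(LG)^3]$.
- *Elastic scattering.* $J=A^\dagger A$ takes a particle to another level of the same cell, with $\lambda_J=\kappa/(LG)$ and $\kappa\ge0$.

Equation (11) is the exact average of the Schrödinger evolution when these terms enter the Hamiltonian with white-noise amplitudes. For Fermi constituents the signs from reordering cancel, since each operator occurs with its adjoint. Initially the levels are independent, and those of cell $i$ are in the state $\rho_i(0)$, the average of $\rho_0$ over $B_i$.

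Write $\mathcal D_+=\sum_b\mathcal D[A_b^\dagger]$ and $\mathcal D_-=\sum_b\mathcal D[A_b]$. We shall show that (11) leads to

$$D\rho=(\Gamma^++\kappa f)\,\mathcal D_+\rho+(\Gamma^-+\kappa\Phi)\,\mathcal D_-\rho,\tag{12}$$

$$\Gamma^+=\int dw\,f'f_1'\Phi_1,\qquad \Gamma^-=\int dw\,f_1\Phi'\Phi_1'.$$

For given nonnegative rates, (12) is a linear Lindblad equation along each trajectory, so it preserves density matrices. The rates are Lipschitz functions of $\rho$ in the supremum norm. Iteration therefore converges on a time interval independent of the data, and gives a unique solution for all times. The same is true of the cell version of (12), for matrices $\rho_i(t)$ with rates

$$\Gamma_i^+=\sum_{jkl}w_{ijkl}\Phi_jf_kf_l,\qquad \Gamma_i^-=\sum_{jkl}w_{ijkl}f_j\Phi_k\Phi_l.\tag{13}$$

We first compare (11) with the cell version, by the variance method used for mean-field Lindblad equations.$^{(13),(14)}$ For a one-level observable $X$, let $\bar X_i$ be its average over the levels of cell $i$. Let $\mathcal L^*$ be the adjoint of the generator in (11).

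Only those $J$ that touch the level of $X$ contribute to $\mathcal L^*X$. The other levels enter through $A^\dagger A$ or $AA^\dagger$, which sum to $\hat n$ or $K$. Thus

$$\mathcal L^*\bar X_i=(\hat\Gamma_i^++\kappa\hat f_i)\,\overline{(\mathcal D_+^*X)}_i+(\hat\Gamma_i^-+\kappa\hat\Phi_i)\,\overline{(\mathcal D_-^*X)}_i+O(1/L).\tag{14}$$

Here $\hat f_i$ and $\hat\Phi_i$ are the cell averages of $\hat n/G$ and $K/G$, and $\hat\Gamma_i^\pm$ is (13) with these operators inserted. The error, in operator norm, comes from terms in which two levels coincide.

For $Y=\bar X_i-\mathrm{Tr}\,\rho_iX$ we have the identity

$$\frac d{dt}\langle Y^2\rangle=2\,\mathrm{Re}\,\langle Y(\mathcal L^*Y+\partial_tY)\rangle+\sum_J\lambda_J\langle[J,Y]^\dagger[J,Y]\rangle.$$

The last sum is $O(1/L)$, because each commutator is $O(1/L)$ and the $\lambda_J$ touching cell $i$ add up to $O(L)$.

In (14), replace the operators by their mean-field values one at a time, starting from the right. Up to $O(1/L)$, this expresses $\mathcal L^*Y+\partial_tY$ as a sum of bounded operators times other $Y$'s, with bounded total weight. Let $m(t)$ be the maximum of $\langle Y^2\rangle$ over all cells and a basis of observables. The Schwarz inequality gives $m(t)\le m(0)+c\int_0^t(m+1/L)$, and $m(0)\le c/L$ by independence. Hence

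$$m(t)\le c\,e^{ct}/L.\tag{15}$$

Here $c$ depends on $\mathcal H$, $\nu$ and $\kappa$, but not on the cells.

Now let the diameters of the cells tend to zero while their union exhausts phase space. We use coordinates that follow the free motion, and write (12) as $\partial_t\rho=Q\rho$. Let $\tilde\rho$ equal $\rho_i$ in $B_i$ and the vacuum elsewhere. Then $\partial_t\tilde\rho=\Pi\tilde Q\tilde\rho$, where $\tilde Q$ omits collisions with a point outside the cells, and $\Pi$ averages over each cell and gives zero outside.

By the symmetries of $w$, each of the four points of a collision has a marginal bounded by $\nu\,dx\,dp$. So $\tilde Q$ is Lipschitz in $L^1$, uniformly in the cells, and

$$\|\tilde\rho-\rho\|_1(t)\le\|\tilde\rho-\rho\|_1(0)+\int_0^t\Big(c\|\tilde\rho-\rho\|_1+\|\tilde Q\rho-Q\rho\|_1+\|(\Pi-1)Q\rho\|_1\Big).$$

The collision integrand in $Q\rho$ is bounded by $c(f+f')$, the elastic term by $cf$, and $f$ remains integrable. Also $\Pi\to1$ strongly in $L^1$. The initial term therefore tends to zero, as do the last two terms by dominated convergence. Gronwall's inequality and (15) give our first result.

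**Result 1.** *Let $L\to\infty$ and let the cells shrink, in any order. Then, for every level space, observable $X$, bounded region $\Omega$ and time $t_1$,*

$$\sup_{t\le t_1}\int_\Omega\big\langle(\bar X-\mathrm{Tr}\,\rho X)^2\big\rangle\,dx\,dp\to0,$$

*where $\rho$ solves (12) and $\bar X$ refers to the cell containing the comoving point $(x,p)$.*

Matrix-valued transport equations are familiar for molecules with internal states.$^{(15)}$ In (12) the matrix describes a many-body level. Taking the trace with $\hat n/G$, the elastic terms cancel and

$$Df=\int dw\,\big[f'f_1'\Phi\Phi_1-ff_1\Phi'\Phi_1'\big].\tag{16}$$

This is (1) with $F(f)$ replaced by $\Phi$. For free fermions $K=G-\hat n$, and (16) is Nordheim's equation.

We shall also need the entropy $S=-\mathrm{Tr}\,\rho\ln\rho$. Positive definiteness of $\rho$ is preserved in time. Let such a $\rho$ have eigenvalues $\varrho_j$, and put $P_{jk}=\sum_b|\langle k|A_b^\dagger|j\rangle|^2$. Then $\sum P_{jk}\varrho_j=G\Phi$ and $\sum P_{jk}\varrho_k=Gf$. If $\dot\rho=\gamma_+\mathcal D_+\rho+\gamma_-\mathcal D_-\rho$, the log-sum inequality gives

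$$\dot S=\sum_{jk}P_{jk}(\gamma_+\varrho_j-\gamma_-\varrho_k)\ln\frac{\varrho_j}{\varrho_k}\ \ge\ G\dot f\,\ln\frac\Phi f.\tag{17}$$

Insert (16), integrate over a phase space of finite volume, and symmetrize. The right side becomes a positive multiple of $\int(I_+-I_-)\ln(I_+/I_-)\ge0$, where $I_\pm$ are the two products in (16). This is the $H$-theorem for (12). It extends to singular data by continuity.

Finally, $(z\mathcal D_++\mathcal D_-)z^{\hat n}=0$. By (8), the Gibbs states with $z=e^{(\mu-E)/T}$ therefore annul the collision term.

## 4. REDUCTION TO AN EQUATION FOR THE OCCUPATION

Let $f^B$ solve (1), with $0\le f^B\le1/\alpha-\delta$ for $t\le t_1$. We solve (12) for Haldane levels with $\rho_0=\sigma_{f^B(0)}$, and show that strong elastic scattering keeps $\rho$ near a Gibbs state.

Fix a large $G$, and let $\mathcal K$ be the compact set of states with $f\le1/\alpha-\delta/2$. The function $H(\rho)=S(\sigma_f)-S(\rho)$ is the relative entropy of $\rho$ with respect to $\sigma_f$. It is continuous, and vanishes only on Gibbs states. These have $\Phi=F_G>0$, so $\Phi>0$ on $\mathcal K\cap\{H\le h\}$ for all small $h$. This excludes jammed states, to which no particle can be added.

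The elastic flow $\dot\rho=f\mathcal D_+\rho+\Phi\mathcal D_-\rho$ conserves $f$. For this flow $\sum P_{jk}(f\varrho_j-\Phi\varrho_k)=0$, so the logarithm in (17) may be replaced by $\ln(f\varrho_j/\Phi\varrho_k)$. Since $(a-b)\ln(a/b)\ge4(\sqrt a-\sqrt b)^2$, we get

$$\dot S\ge4\sum_b\big\|\sqrt f\,A_b^\dagger\sqrt\rho-\sqrt\Phi\,\sqrt\rho\,A_b^\dagger\big\|_{\rm HS}^2.\tag{18}$$

In integrated form, this extends to singular $\rho$ by continuity.

If the right side of (18) vanishes and $\Phi>0$, then $\rho A_b^\dagger=(f/\Phi)A_b^\dagger\rho$ for all $b$. Since the $A_b^\dagger$ generate $\mathcal H$ from the vacuum, $\rho$ is then a Gibbs state. So $H$ decreases strictly from every other point of $\mathcal K\cap\{H\le h\}$. By compactness, unit time of the elastic flow maps this set into $\{H\le h'\}$ for some $h'<h$.

Now follow a trajectory of (12) for a time $1/\kappa$. The binary terms are bounded, so the solution differs from the elastic flow, run for unit time, by at most $c_G/\kappa$. For large $\kappa$, uniform continuity of $H$ and induction then give $H\le h$ at all multiples of $1/\kappa$, and $H\le2h$ in between. This holds on all trajectories at once, for as long as $\rho$ stays in $\mathcal K$. Pinsker's inequality yields $|\Phi-F_G(f)|\le c_G\sqrt h$.

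Let $e(t)=\sup_{x,p}|f-f^B|$, and let $\epsilon_G$ be the maximum of $|F_G-F|$ on $[0,1/\alpha-\delta/2]$. On this interval $F$ is Lipschitz. Subtracting (1) from (16), we find, as long as $e\le\delta/2$,

$$e(t)\le c\int_0^t\big(e+\epsilon_G+c_G\sqrt h\,\big),$$

with $c$ independent of $G$ and $\kappa$. Choose $G$ large, then $h$ small, then $\kappa$ large. By (10) and Gronwall's inequality, $e$ is as small as we please up to $t_1$, and never reaches $\delta/2$.

**Result 2.** *For every $\alpha>0$ and every family of Haldane levels,*

$$\lim_{G\to\infty}\ \limsup_{\kappa\to\infty}\ \sup_{t\le t_1,\,x,\,p}|f-f^B|=0.$$

Together with Result 1, this derives (1) from the quantum dynamics (11).

The hypothesis on $f^B$ holds for short times whenever $\sup f_0<1/\alpha$. It holds for every $t_1$ in the following setting, close to that of Arkeryd and Nouri,$^{(9)}$ whose reasoning we adapt. Let $x$ lie on a torus, with $v=p\in\mathbb R^d$, $d\ge2$, and no force. Let the collisions be the usual ones, $dw=B(p-p_1,\hat e)\,dp_1d\hat e$, with $B$ positive and integrable. Suppose also that $\sup_xf_0$ is integrable and $\inf_xf_0>0$.

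To see this, let $k(p-p')$ be the integrable density of momentum transfers. Up to $t_1$, iteration of $\Gamma^+\le c\,k*\sup_xf^B$ gives

$$f^B\le\bar f\equiv\sum_{j\ge0}\frac{(ct_1)^j}{j!}\,k^{*j}*\sup_xf_0\ \in L^1\cap L^\infty.$$

The function $k*\bar f$ tends to zero at infinity. So $f^B$ stays uniformly below $1/\alpha$ outside some ball in $p$.

Inside that ball, use $f^B\ge e^{-ct_1}\inf_xf_0$, and keep in $\Gamma^-$ only the collisions with $p'$ and $p_1'$ outside the ball. This bounds $\Gamma^-$ below by a positive continuous function of $p$, and hence by some $c'>0$. Then $Df^B\le cF(f^B)-c'f^B$, which is negative near $1/\alpha$. The solution therefore continues up to $t_1$ with the required margin.

One might hope that a well chosen level space would make elastic scattering unnecessary. We now show that none does.

Take $\kappa=0$ and a level that starts in $\sigma_{f_0}$ and only loses particles, so that $\Gamma^+=0$. This is the situation of a packet above a filled Fermi sea, in the limit of a narrow packet. Put $s_G(f)=S(\sigma_f)/G$, so that $s_G'=\ln(F_G/f)$ and $s_G\to s$. Integrating (17) while the occupation falls from $f_0$ to $a$, we get

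$$\int_a^{f_0}\ln\frac\Phi{F_G}\,df\ \ge\ s_G(a)-\frac{S(\rho)}G,\tag{19}$$

where $\rho$ is the final state.

Pure loss acts as a beam splitter. Each particle stays with probability $a/f_0$, and otherwise passes to a second copy of the $G$ modes. This map is an isometry, so the joint state has entropy $Gs_G(f_0)$.

The state of the second copy is itself the result of pure loss, with survival probability $1-a/f_0$. By (3) it is supported in $\mathcal H$. Its occupation is $f_0-a$, so its entropy is at most $Gs_G(f_0-a)$. The Araki-Lieb inequality$^{(16)}$ now gives $S(\rho)/G\le s_G(f_0)+s_G(f_0-a)$. With (19) and (10),

$$\liminf_{G\to\infty}\int_a^{f_0}\ln\frac\Phi F\,df\ \ge\ s(a)-s(f_0)-s(f_0-a).\tag{20}$$

As $f_0\to1/\alpha$, the right side tends to $s(a)-s(1/\alpha-a)$. For small $a$, these two terms behave as $a\ln(1/a)$ and $\alpha a\ln(1/a)$. The difference is thus positive for small $a$ if $\alpha<1$, and for $a$ near $1/\alpha$ if $\alpha>1$.

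**Result 3.** *Let $\alpha\ne1$. There are $0<a<f_0<1/\alpha$ and $\epsilon>0$, depending only on $\alpha$, with the following property. In every family of Haldane levels, for large $G$, a level drained from $\sigma_{f_0}$ has $\Phi\ge(1+\epsilon)F(f)$ at some $f\in[a,f_0]$.*

The Gibbs state with the same $f$ has $\Phi\to F(f)$. Hence no function of $f$ alone can be the final-state factor. For semions, $s(1/2)-s(3/2)\approx0.124$, so the excess reaches at least 8% for $f_0$ near 2.

## 5. TRANSPORT COEFFICIENTS AND RELAXATION TIME

The correction to (1) can be found exactly in linear response, for any $G$ and $\kappa$. Put $\rho=\sigma(1+X)$, where $\sigma$ is a local equilibrium and $\mathrm{Tr}\,\sigma X=0$. Define

$$(X,Y)=\mathrm{Tr}\,\sigma XY,\qquad \delta\hat n=\hat n-Gf,\qquad \chi=(\delta\hat n,\delta\hat n)/G,\qquad \Lambda=-(z\mathcal D_+^*+\mathcal D_-^*).$$

From $\sigma A_b^\dagger=zA_b^\dagger\sigma$ it follows that $(z\mathcal D_++\mathcal D_-)(\sigma X)=-\sigma\Lambda X$, that $\Lambda$ is self-adjoint, and that

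$$(X,\Lambda X)=\sum_b\mathrm{Tr}\,\sigma[A_b,X]^\dagger[A_b,X].$$

So $\Lambda$ is positive and annihilates only constants. We also have $\Lambda\hat n=\hat n-zK$ and $(\hat n,\Lambda\hat n)=Gf$.

Let $\gamma=\Gamma^-+\kappa F_G$ be the equilibrium loss rate. Let $\eta$ be the first-order change in the logarithm of the ratio of the two rates in (12). At first Chapman-Enskog order, the left side of (12) is $\psi\,\sigma\,\delta\hat n$, with $\psi=D\ln z$. The right side is $\gamma\sigma\Lambda(\eta\hat n-X)$. Therefore

$$X=\eta\,\delta\hat n-(\psi/\gamma)\,\Lambda^{-1}\delta\hat n.$$

The change in $\ln(f/\Phi)$ is $g=(\Lambda\hat n,X)/(Gf)=\eta-\psi\chi/(\gamma f)$. The change in $f$ is $\delta f=(\delta\hat n,X)/G$. Eliminating $\eta$, we obtain

$$\delta f=\chi g-(M-1)\frac{\psi\chi^2}{\gamma f},\qquad M=\frac{f\,(\delta\hat n,\Lambda^{-1}\delta\hat n)}{G\chi^2}.\tag{21}$$

By the Schwarz inequality $M\ge1$, with equality only if $K$ is a linear function of $\hat n$.

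The linearized form of (16) is

$$\psi\chi=\int dw\,ff_1\Phi'\Phi_1'\,(g'+g_1'-g-g_1).$$

This is the same equation for $g$ as in the BBM theory with factor $F_G$. In that theory, however, $\delta f=\chi g$. A transport coefficient such as the viscosity or thermal conductivity is $\Sigma=-\int\psi\,\delta f\,dp$, with $\psi$ normalized to a unit gradient.

**Result 4.** *The transport coefficients of (12) are*

$$\Sigma=\Sigma_{\rm BBM}+\int dp\,\frac{(M-1)\,\psi^2\chi^2}{f\,(\Gamma^-+\kappa F_G)}.\tag{22}$$

The BBM value is thus always a lower bound, approached as $1/\kappa$.

The number $M$ has a direct meaning. Place one level in a bath with fixed rates $z\gamma$ and $\gamma$, and shift its chemical potential slightly. Then $X(t)\propto e^{-\gamma\Lambda t}\delta\hat n$, and

$$\tau\equiv\int_0^\infty\frac{\delta f(t)}{\delta f(0)}\,dt=M\,\frac{\chi}{\gamma f}=M\,\tau_{\rm BBM}.$$

To evaluate $M$, note that $(\delta\hat n,\Lambda^{-1}\delta\hat n)$ is the maximum of $2(\delta\hat n,X)-(X,\Lambda X)$. Restrict $X$ to functions of $\hat n$, and let $\pi_n\propto W_nz^n$ be the distribution of $n$. Then $(X,\Lambda X)=\sum(n+1)\pi_{n+1}(X_{n+1}-X_n)^2$, and maximizing over the increments gives

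$$M\ge M_0=\frac f{G\chi^2}\sum_n\frac{\xi_n^2}{(n+1)\pi_{n+1}},\qquad \xi_n=\sum_{j>n}(j-Gf)\pi_j.\tag{23}$$

Equality is reached if one adds an infinitely fast randomization within each $\mathcal H_n$. Such a term penalizes every $X$ that is not a function of $\hat n$, and leaves the derivation of (21) unchanged.

Now take Haldane's spaces (5), with $G\to\infty$ at fixed $z$. Let $\theta_n$ be the fractional part of $\alpha(n-1)$, and put $r=(u+f)/u$. Stirling's formula shows that the rounding of $d_n$ multiplies $W_n$ by $r^{\theta_n}$ near the peak of $\pi_n$. The $\theta_n$ are equidistributed on $\{0,1/q,\dots,(q-1)/q\}$ if $\alpha$ has denominator $q$, and on $[0,1)$ if $\alpha$ is irrational. Denote the corresponding average by a bar.

With $n=Gf+\zeta\sqrt{G\chi}$, and $\varphi$ the standard Gaussian, we have for bounded $\zeta$

$$\pi_n\simeq\frac{\varphi(\zeta)}{\sqrt{G\chi}}\,\frac{r^{\theta_n}}{\overline{r^\theta}},\qquad \xi_n\simeq\sqrt{G\chi}\,\varphi(\zeta).$$

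The tails of (23) are negligible. Indeed, for $|n/G-f|$ small, strict concavity of $s$ gives $|\xi_n|\le cG\pi_{n+1}$, so the terms are dominated by $c\pi_{n+1}$. For the remaining $n$, it gives $|\xi_n|\le G^c\pi_{n+1}$, and $\pi_{n+1}$ is exponentially small. Hence $M_0\to\overline{r^\theta}\;\overline{r^{-\theta}}$, a discrete form of the Lifson-Jackson factor for diffusion in a periodic potential.$^{(17)}$ Summing the geometric series, we find

$$\lim_{G\to\infty}M_0=\left[\frac{\sinh y}{q\sinh(y/q)}\right]^2,\qquad e^{2y}=\frac{1+(1-\alpha)f}{1-\alpha f}.\tag{24}$$

For irrational $\alpha$ the limit is $(\sinh y/y)^2$, and for semions it is $(1+F)/(2F)$. It equals one only for integer $\alpha$, and is discontinuous at every rational $\alpha$. For fractional $\alpha$, then, the correction survives in arbitrarily large levels, even with perfect internal randomization.

The nuclear spin relaxation considered by BBM involves only equilibrium factors, so (8) and (10) confirm that its rate is proportional to $\int fF\,dE$. Their numerical value needs a correction, however. They replaced $-df/dE$ by a delta function, although the factor multiplying it varies on the same scale $T$. At low temperature, using $dE=T s''\,df$ from (9), the ratio to the fermionic rate is

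$$\int_0^{1/\alpha}(1-\alpha f)^{\alpha-1}\,[1+(1-\alpha)f]^{-\alpha}\,df.$$

For semions this equals $\pi$, rather than $\sqrt5$.

To conclude, equation (12) is the kinetic equation of the model (11) for every $\alpha$. The BBM equation is its limit under strong elastic scattering, and (20), (22) and (24) measure the departure from that limit. The derivation takes the master equation and the free streaming of the cells as given, and uses a bounded collision frequency and the property (3). A derivation from a time-independent Hamiltonian is not attempted here.
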